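\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{A short proof of the vanishing viscosity limit for\\ Temple class systems with nonlinear viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a one-dimensional hyperbolic system of Temple class with a nonlinear viscosity matrix that commutes with the drift. Haspot and Jana proved that data of small total variation generate global solutions, with BV and $L^1$ stability bounds independent of the viscosity. We give a short, self-contained proof of their theorem. One weighted estimate for the heat equation constructs the solutions and reduces all wave interactions, including those that contain derivatives, to one smooth Glimm potential. We also recover the convergence to the semigroup of Bianchini and Bressan.
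\end{abstract}

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{eq:visc}
u_t+A(u)u_x=\e(B(u)u_x)_x,\qquad u(0,x)=\bar u(x),
\end{equation}
for $t>0$, $x\in\R$, and its limit as $\e\to0$. The $n\times n$ matrices $A,B$ are defined on an open set $\mathcal U\subset\R^n$ and satisfy the following conditions.
\begin{description}
\item[$(\mathcal H_A1)$] $A$ is of class $C^3$, with real eigenvalues $\la_1(u)<\dots<\la_n(u)$.
\item[$(\mathcal H_B)$] $B$ is of class $C^2$, and $\xi\cdot B(u)\xi\ge c_0|\xi|^2$ for some $c_0>0$ and all $\xi\in\R^n$.
\end{description}
When $A=Df$, the formal limit is the system of conservation laws
\begin{equation}\label{eq:cl}
u_t+f(u)_x=0.
\end{equation}
Small BV solutions of \eqref{eq:cl} were constructed by Glimm \cite{Glimm}; for their uniqueness and stability see \cite{Bressan,BLY}. Bianchini and Bressan \cite{BB05} obtained them as limits of \eqref{eq:visc} with $B=\mathbb I_n$.

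Write $\zeta\bullet g=Dg(u)\zeta$. We work with systems of Temple class \cite{Temple}, in the following sense.
\begin{description}
\item[$(\mathcal H_A2)$] The unit right eigenvectors of $A$ satisfy $r_i\bullet r_i=0$ for $1\le i\le n$.
\end{description}
For such systems and $B=\mathbb I_n$, the viscous limit was treated by Serre \cite{Serre} when $n=2$ and by Bianchini and Bressan \cite{BB00} for all $n$. Haspot and Jana \cite{HJ} extended it to nonlinear matrices $B$ that commute with $A$. Their later papers give BV bounds for triangular systems \cite{HJtri} and for general strictly hyperbolic systems \cite{HJgen} with commuting viscosity, and Oleinik estimates for a class of Temple systems \cite{HJole}.

Our purpose is to simplify the proof of the theorem of \cite{HJ}, which is the only proof we know. We keep the strategy of \cite{BB00}: decomposition along eigenvectors, an interaction potential, and a homotopy between data. We also use the known fact that $u_x$ solves the linearized equation (see \cite{BB00,Bianchini}). The argument differs from \cite{HJ} in three ways.
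\begin{enumerate}
\item The main difficulty is the space-time integral of products such as $|h_{j,x}v_k|$, where $h_j$ and $v_k$ are waves of different families. In \cite{HJ}, following Bianchini and Bressan, it requires a second interaction lemma, based on a parametrix and a bootstrap over all space-time translations. We let each wave act as a \emph{weight} in the short-time smoothing estimate for the other. This removes the derivatives (Lemma \ref{lem:smooth}), and a potential with a smooth kernel controls what is left.
\item The same weighted estimate (Lemma \ref{lem:heat}) gives local existence, the short-time bounds and the propagation speed. No family-dependent change of the space variable, and no fundamental solution with variable coefficients, is needed.
\item The source terms are not computed. We only use that they vanish on the invariant straight lines (Lemma \ref{lem:structure}). The BV and stability bounds then come from a single linear estimate.
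\end{enumerate}

Section \ref{sec:outline} sets up the decomposition. Sections \ref{sec:par} and \ref{sec:int} contain the parabolic and interaction estimates, from which the BV and stability bounds follow in Sections \ref{sec:bv} and \ref{sec:stab}. We pass to the limit in Section \ref{sec:limit}. Section \ref{sec:speed} is needed only for Theorem \ref{thm:semi}.

\subsection{Main result}

Fix a compact set $K\subset\mathcal U$ and any compact neighbourhood $K'\subset\mathcal U$ of $K$. By a \emph{solution} of \eqref{eq:visc} we mean a distributional solution with values in $K'$ that is continuous in time with values in $L^1_{loc}$ and has $u_x\in L^2_{loc}(\{t>0\})$.

\begin{theorem}[Haspot--Jana \cite{HJ}]\label{thm:main}
Assume $(\mathcal H_A1)$, $(\mathcal H_A2)$, $(\mathcal H_B)$ and $AB=BA$ on $\mathcal U$. There are constants $\de_0,L_1,L_2,L_3>0$ such that, for every $\e>0$ and every $\bar u$ with
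\begin{equation}\label{eq:data}
TV(\bar u)\le\de_0,\qquad \bar u(-\infty)\in K,
\end{equation}
problem \eqref{eq:visc} has exactly one global solution $u^\e$. It is classical for $t>0$, and for all $s,t\ge0$,
\begin{align}
TV(u^\e(t))&\le L_1TV(\bar u),\label{eq:TV}\\
\norm{u^\e(t)-v^\e(t)}_{L^1}&\le L_2\norm{\bar u-\bar v}_{L^1},\label{eq:Lip}\\
\norm{u^\e(t)-u^\e(s)}_{L^1}&\le L_3\big(|t-s|+\sqrt\e\,|\sqrt t-\sqrt s|\big).\label{eq:time}
\end{align}
Here $v^\e$ is the solution for any other datum $\bar v$ satisfying \eqref{eq:data}. If $A=Df$, every sequence $\e\to0$ has a subsequence along which $u^\e(t)$ converges in $L^1_{loc}$, for all $t\geq 0$, to a weak solution of \eqref{eq:cl} with datum $\bar u$.
\end{theorem}

In \cite{HJ} the matrix $B$ is also assumed symmetric. We do not use this.

\subsection{Uniqueness of the semigroup}

We recall the Riemann solver of \cite{BB00}. Nearby states $u_l,u_r$ determine unique small numbers $\sigma_i$ such that
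\[
w_0=u_l,\qquad w_i=w_{i-1}+\sigma_ir_i(w_{i-1}),\qquad w_n=u_r.
\]
Let $z_i$ be the entropy solution of $z_t+F_i(z)_x=0$ with datum $\sigma_i\mathbf 1_{x>0}$, where $F_i'(z)=\la_i(w_{i-1}+zr_i(w_{i-1}))$. The Riemann solution is
\begin{equation}\label{eq:Riemann}
u(t,x)=u_l+\sum_i z_i(t,x)\,r_i(w_{i-1}).
\end{equation}
For completeness we also prove the second theorem of \cite{HJ}.

\begin{theorem}\label{thm:semi}
Under the hypotheses of Theorem \ref{thm:main}, and for suitable $\de_0,L_2,L_3>0$, there is a semigroup $S_t$ on a closed set $\mathcal D\subset L^1_{loc}$ with the following properties.
\begin{description}
\item[$(\mathcal S1)$] $\mathcal D$ contains all data satisfying \eqref{eq:data}.
\item[$(\mathcal S2)$] $\norm{S_t\bar u-S_s\bar v}_{L^1}\le L_2\norm{\bar u-\bar v}_{L^1}+L_3|t-s|$ on $\mathcal D$.
\item[$(\mathcal S3)$] For piecewise constant $\bar u\in\mathcal D$ and small $t$, $S_t\bar u$ is obtained by gluing the solutions \eqref{eq:Riemann}.
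\item[$(\mathcal S4)$] For $\bar u\in\mathcal D$ and $t\ge0$, $u^\e(t)\to S_t\bar u$ in $L^1_{loc}$ as $\e\to0$.
\end{description}
The limit does not depend on $B$. In particular, it is the one found in \cite{BB00} for $B=\mathbb I_n$.
\end{theorem}

\section{Outline of proof}\label{sec:outline}

Fix $u^*\in K$ and a closed ball $\cB\subset K'$ centred at $u^*$, whose small radius does not depend on $u^*$. On $\cB$ choose dual $C^3$ bases $r_i,l_i$ of right and left eigenvectors of $A$, with $|r_i|=1$. Since $AB=BA$, we have $Br_i=\mu_ir_i$ and $l_iB=\mu_il_i$, where $\mu_i\in C^2$ and $c_0\le\mu_i\le c_1$.

The substitution $u^\e(t,x)=u(\kappa^2t/\e,\kappa x/\e)$ preserves total variation and turns \eqref{eq:visc} into
\begin{equation}\label{eq:main}
u_t+A(u)u_x=(B(u)u_x)_x,
\end{equation}
where $A$ now stands for $A/\kappa$. We fix $\kappa$ so that $|A|\le\eta/2$ on $K'$. Here $\eta$ is the constant of Lemma \ref{lem:heat}, which does not depend on $\kappa$. As $\cB$ is small, there is $\gamma>0$ with
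\begin{equation}\label{eq:gap}
\la_k(u')-\la_j(u)\ge\gamma\qquad\text{for }j<k\text{ and }u,u'\in\cB.
\end{equation}
Constants $C$ depend only on $A,B,K,K'$. We write $\norm\cdot_p$ for the norm of $L^p(\R)$.

We shall prove one $L^1$ bound, uniform in time, for the linearized equation
\begin{equation}\label{eq:lin}
h_t+A(u)h_x+(h\bullet A)u_x=\big(B(u)h_x+(h\bullet B)u_x\big)_x.
\end{equation}
Taking $h=u_x$ will give \eqref{eq:TV}, and differentiating with respect to the datum will give \eqref{eq:Lip}. Put
\[
h_i=l_i(u)h,\qquad v_i=l_i(u)u_x,\qquad \cL_iz=z_t+(\la_i(u)z)_x-(\mu_i(u)z)_{xx}.
\]
The next lemma says that only waves of different families interact.

\begin{lemma}\label{lem:structure}
Let $u$ be a classical solution of \eqref{eq:main} with values in $\cB$ and $|u_x|\le1$. Let $h$ solve \eqref{eq:lin} in distributions, with $h$ and $h_x$ continuous. Then $\phi_i:=\cL_ih_i$ is continuous and
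\begin{equation}\label{eq:source}
|\phi_i|\le C\sum_{j\ne k}\big(|h_jv_k|+|h_{j,x}v_k|+|h_jv_{k,x}|\big).
\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:phi}
\phi_i=l_ih_t+(u_t\bullet l_i)h+(l_iAh)_x-(l_iBh)_{xx}.
\end{equation}
The distributions $h_t$ and $h_{xx}$ are multiplied only by $C^1$ functions, so Leibniz' rule applies. Substitute \eqref{eq:main} and \eqref{eq:lin} for $u_t$ and $h_t$. The terms $l_iBh_{xx}$ and $l_iAh_x$ cancel. What remains is a sum of multilinear forms in $(h,u_x)$, $(h_x,u_x)$, $(h,u_{xx})$ and $(h,u_x,u_x)$. Hence
\begin{equation}\label{eq:poly}
\phi_i=\sum_{j,k}\big(a_{jk}h_jv_k+b_{jk}h_{j,x}v_k+c_{jk}h_jv_{k,x}\big)+\sum_{j,k,m}d_{jkm}h_jv_kv_m,
\end{equation}
where the coefficients are continuous functions of $u$ alone. This identity is algebraic: it holds for any smooth profiles $u(x),h(x)$, if $u_t,h_t$ are defined by the equations.

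Fix a state $u_0$ and let $r=r_k(u_0)$. Take $u=u_0+y(x)r$ and $h=\zeta(x)r$, with $y(0)=0$. By $(\mathcal H_A2)$, $r_k=r$ along this line. Thus $l_ir=\de_{ik}$, $Ar=\la_kr$ and $Br=\mu_kr$ along it, and
\[
u_t=\big((\mu_ky')'-\la_ky'\big)r,\qquad h_t=\big((\mu_k\zeta)''-(\la_k\zeta)'\big)r,\qquad (r\bullet l_i)r=0.
\]
So \eqref{eq:phi} vanishes. At $x=0$, \eqref{eq:poly} then reads
\[
a_{kk}\zeta y'+b_{kk}\zeta'y'+c_{kk}\zeta y''+d_{kkk}\zeta(y')^2=0.
\]
Since $\zeta,\zeta',y',y''$ are arbitrary, these four coefficients vanish at $u_0$. In every other term of \eqref{eq:poly}, $h_j$ or $h_{j,x}$ multiplies a factor from a family $k\neq j$. As $|u_x|\le1$, this gives \eqref{eq:source}.
\end{proof}

\section{Parabolic estimate}\label{sec:par}

A \emph{weight} is a function $\omega>0$ such that $\omega(x)\le e^{|x-y|}\omega(y)$ for all $x,y$. In this section $\norm f$ denotes either $\norm f_\infty$ or $\int\omega|f|\,dx$ for a weight $\omega$, and the constants do not depend on this choice. With $\Delta_\xi f=f(\cdot+\xi)-f$ and $0<t_0\le2$, set
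\begin{gather*}
[f]=\sup_{\xi\ne0}\frac{\norm{\Delta_\xi f}}{|\xi|^{1/2}e^{|\xi|}},\qquad N_t(f)=\norm f+t^{1/4}[f],\\
\norm z_X=\sup_{0<t\le t_0}\Big(\norm{z(t)}+\sqrt t\,N_t(z_x(t))\Big).
\end{gather*}
For the sup norm we write $[\cdot]_\infty$, $N_t^\infty$ and $X^\infty$. The space $X^\infty$ is the Banach space of continuous functions on $(0,t_0]\times\R$ with finite norm. By interpolation, $z_x$ is continuous for $z\in X^\infty$.

Translation by $\xi$ multiplies $\norm f$ by at most $e^{|\xi|}$. Therefore
\begin{equation}\label{eq:diff}
e^{-|\xi|}\norm{\Delta_\xi f}\le\min\{2\norm f,|\xi|\norm{f_x}\},\qquad [f]^2\le2\norm f\norm{f_x}.
\end{equation}
From this and $\Delta_\xi(fg)=f(\cdot+\xi)\Delta_\xi g+(\Delta_\xi f)g$ we get
\begin{equation}\label{eq:prod}
N_t(f)\le2\big(\norm f+\sqrt t\norm{f_x}\big),\qquad N_t(fg)\le N^\infty_t(f)N_t(g).
\end{equation}
The following lemma is the classical Schauder computation, carried out in these norms.

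\begin{lemma}\label{lem:heat}
There are $\eta,C_0>0$ with the following property. Let $M^*$ be the matrix $B(u^*)$ or one of the numbers $\mu_i(u^*)$. Let $M,b,c,d$ be coefficients of the same size, depending on $(t,x)$, with
\begin{equation}\label{eq:coef}
N_t^\infty(M-M^*)+\sqrt t\,N^\infty_t(b)+\norm c_\infty+\sqrt t\,\norm d_\infty\le\eta\qquad(0<t\le t_0).
\end{equation}
If $z\in X^\infty$, $g$ is bounded, and $w$ is a bounded solution of
\begin{equation}\label{eq:w}
w_t-M^*w_{xx}=\big((M-M^*)z_x+bz\big)_x+cz_x+dz+g,
\end{equation}
then $\norm w_X\le\frac12\norm z_X+C_0\big(\norm{w(0)}+\sup_t\norm{g(t)}\big)$.
\end{lemma}

\begin{proof}
Let $F=(M-M^*)z_x+bz$ and $f=cz_x+dz$. By \eqref{eq:prod},
\[
\sqrt t\,\big(N_t(F)+\norm f\big)\le\Lambda:=C\eta\norm z_X.
\]
The kernel $G$ of $\partial_t-M^*\partial_x^2$ is a Gaussian or, in the basis $r_i(u^*)$, a diagonal matrix of Gaussians. For $t\le2$ and any function $p$, Minkowski's inequality gives
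\[
\norm{\partial_x^mG(t)*p}\le Ct^{-m/2}\norm p\quad(m=0,1,2),\qquad
\norm{\partial_x^mG(t)*p}\le Ct^{1/4-m/2}[p]\quad(m=2,3).
\]
The second bound uses $\int\partial_x^mG\,dx=0$. Duhamel's formula reads
\[
w(t)=G(t)*w(0)+\int_0^tG(t-s)*(f+g)(s)\,ds+q(t),\qquad q(t)=\int_0^tG_x(t-s)*F(s)\,ds.
\]
By the first kernel bound and \eqref{eq:diff},
\[
\norm{G(t)*p}+t^{1/2}\norm{G_x(t)*p}+t^{3/4}[G_x(t)*p]\le C\norm p.
\]
Since $\norm{f(s)}\le\Lambda s^{-1/2}$, the first two terms of $w$ have $X$-norm at most $C(\norm{w(0)}+\sup\norm g+\Lambda)$. For $q$, we use $\norm{F(s)}\le\Lambda s^{-1/2}$ and $[F(s)]\le\Lambda s^{-3/4}$:
\begin{align*}
\norm{q(t)}&\le C\Lambda\int_0^t(t-s)^{-1/2}s^{-1/2}\,ds\le C\Lambda,\\
\norm{q_x(t)}&\le C\Lambda\int_0^t(t-s)^{-3/4}s^{-3/4}\,ds\le C\Lambda t^{-1/2},\\
e^{-|\xi|}\norm{\Delta_\xi q_x(t)}&\le C\Lambda\int_0^t\min\big\{(t-s)^{-3/4},|\xi|(t-s)^{-5/4}\big\}s^{-3/4}\,ds\le C\Lambda|\xi|^{1/2}t^{-3/4}.
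\end{align*}
In the last line, the minimum is at most $|\xi|^{1/2}(t-s)^{-1}$, which handles $s<t/2$. Its integral over all $s<t$ is $8|\xi|^{1/2}$, which handles $s>t/2$. Thus $\norm q_X\le C\Lambda$, and it remains to take $\eta$ small.
\end{proof}

Taking $w=z$, we see that under \eqref{eq:coef} every solution $z\in X^\infty$ of
\begin{equation}\label{eq:z}
z_t=(Mz_x+bz)_x+cz_x+dz+g
\end{equation}
satisfies
\begin{equation}\label{eq:key}
\norm z_X\le2C_0\Big(\norm{z(0)}+\sup_t\norm{g(t)}\Big).
\end{equation}
Indeed, $\norm z_X$ is finite for the sup norm and for integrable weights, so it can be absorbed. A general weight, such as $\omega=1$, is the increasing limit of the integrable weights $\min\{\omega,Re^{-|x|}\}$.

Suppose that $u-u^*$ and $\tilde u-u^*$ have $X^\infty$-norm at most $\rho$, where $\rho\le1$ is smaller than the radius of $\cB$. We apply these estimates with three sets of coefficients.
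\begin{itemize}
\item[(a)] For the difference $z=u-\tilde u$: $M=B(u)$, $c=-A(u)$, $bz=(B(u)-B(\tilde u))\tilde u_x$ and $dz=(A(\tilde u)-A(u))\tilde u_x$. Here $b$ and $d$ are defined by the integral mean value formula.
\item[(b)] For \eqref{eq:lin}: the same $M$ and $c$, with $bz=(z\bullet B)u_x$ and $dz=-(z\bullet A)u_x$.
\item[(c)] For $\cL_iz=g$: $M=\mu_i(u)$, $b=\mu_i(u)_x$, $c=-\la_i(u)$ and $d=-\la_i(u)_x$.
\end{itemize}
In each case $|c|\le\eta/2$. The other terms of \eqref{eq:coef} are at most $C\rho$, by \eqref{eq:prod} and because $A,B,\la_i,\mu_i\in C^2$. So \eqref{eq:coef} holds once $\rho$ is small.

We now construct local solutions by a contraction in a scale-invariant norm, in the spirit of Koch and Lamm \cite{KL}.

\begin{proposition}\label{prop:local}
There are $\rho,\de_1>0$ such that, for $\norm{\bar u-u^*}_\infty<\de_1$, equation \eqref{eq:main} has a distributional solution $u$ on $[0,2]$ with datum $\bar u$ and $\norm{u-u^*}_{X^\infty}\le\rho$. It has the following properties.
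\begin{itemize}
\item[\rm(i)] The map $\bar u\mapsto u$ is $C^1$ from $L^\infty$ to $X^\infty$. Two such solutions satisfy
\begin{equation}\label{eq:locLip}
\norm{u-\tilde u}_X\le C\norm{u(0)-\tilde u(0)}.
\end{equation}
\item[\rm(ii)] $u$ is classical for $t>0$, and $u_x(s+\cdot)\in X^\infty$ for $0<s<2$.
\item[\rm(iii)] If $\bar u\in BV$, then $u$ is the only solution with datum $\bar u$ in the sense of Section 1.1. Moreover $u(t,-\infty)=\bar u(-\infty)$ and
\begin{equation}\label{eq:locBV}
\norm{u_x(t)}_1+\sqrt t\,\norm{u_t(t)}_1\le C\,TV(\bar u).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Gamma(u)$ be the bounded solution $w$ of
\[
w_t-B(u^*)w_{xx}=\big((B(u)-B(u^*))u_x\big)_x-A(u)u_x,\qquad w(0)=\bar u.
\]
The difference of two such functions solves \eqref{eq:w} with the coefficients (a) and $g=0$. By Lemma \ref{lem:heat}, if $\de_1=\rho/(2C_0)$, then $\Gamma$ is a contraction of the ball $\norm{u-u^*}_{X^\infty}\le\rho$, and its fixed point is interior. Estimate \eqref{eq:locLip} is \eqref{eq:key}.

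Since $A,B\in C^2$, the maps $u\mapsto A(u)$ and $u\mapsto B(u)$ are $C^1$ for the norm $\sup_t(\norm u_\infty+\sqrt t\norm{u_x}_\infty)$. By \eqref{eq:prod} and the bounds on the Duhamel integrals, $\Gamma$ is $C^1$ in $(\bar u,u)$. The implicit function theorem completes the proof of (i).

A forward shift in time does not increase the $X^\infty$-norm. Hence \eqref{eq:key} applies to $\Delta_\xi u$ from any time $s>0$, and gives
\[
\norm{\Delta_\xi u(s+\cdot)}_{X^\infty}\le C|\xi|\norm{u_x(s)}_\infty.
\]
Dividing by $|\xi|$ and letting $\xi\to0$ proves (ii).

Let $\bar u\in BV$. Estimate \eqref{eq:locLip} for $\Delta_\xi u$, with $\omega=1$, gives in the same way $\norm{u_x}_1+\sqrt t\norm{u_{xx}}_1\le C\,TV(\bar u)$. With the equation and $|u_x|\le\rho/\sqrt t$, this yields \eqref{eq:locBV}. In particular $\norm{u(t)-\bar u}_1=O(\sqrt t)$, so $u$ is a solution in our sense and keeps its limit at $-\infty$.

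Finally, let $\tilde u$ be any solution with datum $\bar u$. Then $z=\tilde u-u$ satisfies
\[
z_t=(B(\tilde u)z_x+E_1)_x-A(\tilde u)z_x+E_2,\qquad |E_1|+|E_2|\le C|z||u_x|.
\]
Multiply by $\chi^2z$, where $\chi$ is a standard cutoff at scale $R$. By $(\mathcal H_B)$ and Young's inequality,
\[
\frac d{dt}\int\chi^2|z|^2\,dx\le C\int\chi^2|z|^2(1+|u_x|^2)\,dx+\frac CR.
\]
Now $z$ is bounded and $\norm{u_x}_2^2\le\norm{u_x}_\infty\norm{u_x}_1=O(t^{-1/2})$. Gronwall's lemma and $R\to\infty$ give $y(t):=\norm{z(t)}_2^2=O(\sqrt t)$. Using instead $|u_x|^2\le\rho^2/t$, we get $y(t)\le e^{Ct}(t/s)^{C\rho^2}y(s)$ for $0<s<t$. We fix $\rho$ so small that also $C\rho^2\le1/4$. Letting $s\to0$ gives $y=0$.
\end{proof}

\section{Interaction estimates}\label{sec:int}

Throughout this section, $u$ is a solution of \eqref{eq:main} on $[0,T]$, $T\ge2$, such that
\begin{equation}\label{eq:apriori}
u(t,-\infty)=u^*,\qquad TV(u(t))\le\de<\de_1/2\qquad(0\le t\le T).
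\end{equation}
By Proposition \ref{prop:local}, $u$ coincides on each window $[s,s+2]\cap[0,T]$ with the local solution issued from $u(s)$. So \eqref{eq:key} holds on each window for the equations (b) and (c). Also $|u_x|\le1$ for $t\ge1$.

A \emph{variation} along $u$ is a continuous solution $h$ of \eqref{eq:lin} on $(0,T]$ such that $\sup_{0<t\le1}\norm{h(t)}_1<\infty$, and $h$, $h_x$, $[h_x]_\infty$ are bounded on $[s,T]$ for each $s>0$. By Proposition \ref{prop:local}, $u_x$ is a variation. Set
\begin{gather*}
m_h=\sup_{0<t\le T}\norm{h(t)}_1,\qquad \phi_i=\cL_ih_i,\qquad\psi_i=\cL_iv_i,\\
\hat z=|z|+|z_x|,\qquad \pair pq=\iint e^{-|x-y|}|p(x)||q(y)|\,dx\,dy.
\end{gather*}
By \eqref{eq:key} with $\omega=1$, $m_h$ is finite and
\begin{equation}\label{eq:hat}
\norm{\hat h_j(t)}_1\le Cm_h,\qquad\norm{\hat v_k(t)}_1\le C\de\qquad(1\le t\le T).
\end{equation}
For $z\in W^{1,1}$, the identity $z(x)=\int_x^\infty e^{x-y}(z-z_y)\,dy$ shows that $|z|\le e^{-|\cdot|}*\hat z$. Each product in \eqref{eq:source} has an undifferentiated factor, to which we apply this bound. We obtain
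\begin{equation}\label{eq:phihat}
\norm{\phi(t)}_1\le C\sum_{j\ne k}\pair{\hat h_j(t)}{\hat v_k(t)}\le C\de m_h\qquad(1\le t\le T).
\end{equation}
The first lemma removes the derivatives from this estimate. Put $I(t)=\sum_{j\ne k}\pair{h_j(t)}{v_k(t)}$.

\begin{lemma}\label{lem:smooth}
If $s\ge1$ and $s+1\le t\le s+2\le T$, then
\[
\norm{\phi(t)}_1\le CI(s)+C\de\sup_{[s,s+2]}\norm\phi_1+Cm_h\sup_{[s,s+2]}\norm\psi_1.
\]
\end{lemma}

\begin{proof}
For nonzero $p\in L^1$, the function $\omega=e^{-|\cdot|}*|p|$ is a weight. It satisfies $\omega\le\norm p_1$ and $\int\omega|z|=\pair zp$. Apply \eqref{eq:key} on $[s,s+2]$ to $\cL_jh_j=\phi_j$ with $p=\hat v_k(t)$. Then apply it to $\cL_kv_k=\psi_k$ with $p=h_j(s)$. This gives
\begin{align*}
\pair{\hat h_j(t)}{\hat v_k(t)}&\le C\pair{h_j(s)}{\hat v_k(t)}+C\norm{\hat v_k(t)}_1\sup_{[s,s+2]}\norm{\phi_j}_1,\\
\pair{h_j(s)}{\hat v_k(t)}&\le C\pair{h_j(s)}{v_k(s)}+C\norm{h_j(s)}_1\sup_{[s,s+2]}\norm{\psi_k}_1.
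\end{align*}
We conclude by \eqref{eq:hat} and \eqref{eq:phihat}.
\end{proof}

We shall use Kato's inequality $\cL|Z|\le|\cL Z|$, in distributions, for $\cL=\cL_i$ and for the two-variable operator below. It holds when $Z$, its spatial gradient and $\cL Z$ are continuous. To see this, multiply the equation by $Z/\sqrt{Z^2+\nu^2}$, drop the dissipation term and let $\nu\to0$.

The second lemma is the transversal estimate of \cite{BB00,HJ}, with a smooth kernel.

\begin{lemma}\label{lem:potential}
We have
\[
\int_1^TI\,dt\le C\Big(\de m_h+\de\int_1^T\norm\phi_1\,dt+m_h\int_1^T\norm\psi_1\,dt\Big).
\]
\end{lemma}

\begin{proof}
Let $W(\xi)=(1+e^{-\alpha\xi})^{-1}$ with $\alpha=\min\{1,\gamma/(4c_1)\}$. Then
\[
0<W<1,\qquad|W''|\le\alpha W',\qquad W'(\xi)\ge\tfrac\alpha4e^{-|\xi|}.
\]
Let $j<k$. The product $Z(t,x,y)=h_j(t,x)v_k(t,y)$ solves
\[
Z_t+(\la_jZ)_x+(\la_kZ)_y-(\mu_jZ)_{xx}-(\mu_kZ)_{yy}=\phi_j(x)v_k(y)+h_j(x)\psi_k(y),
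\]
where $\la_j,\mu_j$ are evaluated at $u(t,x)$ and $\la_k,\mu_k$ at $u(t,y)$. Test Kato's inequality with $W(x-y)$. This is justified by a cutoff, since $Z$ is bounded in $L^1(\R^2)$. For $Q(t)=\iint W(x-y)|Z|\,dx\,dy$ we get, in distributions,
\[
Q'\le\iint\big((\la_j-\la_k)W'+(\mu_j+\mu_k)W''\big)|Z|\,dx\,dy+C\de\norm{\phi}_1+Cm_h\norm{\psi}_1.
\]
By \eqref{eq:gap}, the coefficient of $|Z|$ is at most $-\frac\gamma2W'\le-\frac{\gamma\alpha}8e^{-|x-y|}$. Integrate in time and use $0\le Q\le C\de m_h$. For $j>k$, use $W(y-x)$ instead.
\end{proof}

\begin{proposition}\label{prop:linear}
There are $\de\in(0,\de_1/2)$ and $L\ge1$, independent of $T$, such that under \eqref{eq:apriori} every variation satisfies
\[
\sup_{0<t\le T}\norm{h(t)}_1\le L\sup_{0<t\le1}\norm{h(t)}_1.
\]
\end{proposition}

\begin{proof}
Let $\Phi(t)$ and $\Psi(t)$ be the suprema of $\norm\phi_1$ and $\norm\psi_1$ over $[t-1,t]\cap[1,T]$. Put $\Sigma_h=\int_1^T\Phi\,dt$ and $\Sigma_v=\int_1^T\Psi\,dt$. By \eqref{eq:phihat}, both are finite, and $\Phi\le C\de m_h$. We use this bound for $t\le3$. For $t\ge3$, Lemma \ref{lem:smooth} gives
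\[
\Phi(t)\le CI(t-2)+C\de\big(\Phi(t-1)+\Phi(t)\big)+Cm_h\big(\Psi(t-1)+\Psi(t)\big).
\]
Integrating and applying Lemma \ref{lem:potential}, we find
\begin{equation}\label{eq:close}
\Sigma_h\le C\big(\de m_h+\de\Sigma_h+m_h\Sigma_v\big).
\end{equation}
For $h=u_x$ we have $m_h\le\de$ and $\Sigma_h=\Sigma_v$. Hence $\Sigma_v\le C\de^2$ if $\de$ is small. For a general $h$, \eqref{eq:close} then gives $\Sigma_h\le C\de m_h$. Finally, Kato's inequality yields $\norm{h_i(t)}_1\le\norm{h_i(1)}_1+\int_1^t\norm{\phi_i}_1\,ds$, so that
\[
m_h\le C\sup_{0<t\le1}\norm{h(t)}_1+C\de m_h.
\]
The last term is absorbed when $\de$ is small.
\end{proof}

\section{BV bounds}\label{sec:bv}

Let $C_1\ge1$ be the constant in \eqref{eq:locBV}. Set $L_1=LC_1$ and $\de_0=\de/(C_1L_1)$. Let $\bar u$ satisfy \eqref{eq:data}, and take $u^*=\bar u(-\infty)$. The local solution satisfies \eqref{eq:apriori} with $T=2$.

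Suppose that a solution satisfies \eqref{eq:apriori} for some $T\ge2$. Proposition \ref{prop:linear} with $h=u_x$ gives
\begin{equation}\label{eq:TV1}
TV(u(t))\le L_1TV(\bar u)
\end{equation}
on $[0,T]$. Restarting at time $T-1$ extends the solution to $[0,T+1]$, with variation at most $C_1L_1\de_0=\de$. By induction, the solution is global and satisfies \eqref{eq:TV1} for all $t$. It is unique by Proposition \ref{prop:local}(iii), applied on successive windows.

Estimate \eqref{eq:locBV}, applied from time $\max\{0,t-1\}$, gives $\norm{u_t(t)}_1\le C(1+t^{-1/2})$. Therefore
\begin{equation}\label{eq:time1}
\norm{u(t)-u(s)}_1\le C\big(|t-s|+|\sqrt t-\sqrt s|\big).
\end{equation}

\section{Stability estimates}\label{sec:stab}

Let $\bar u,\bar v$ satisfy \eqref{eq:data}. We may assume $\bar u-\bar v\in L^1$, so that they have the same limit $u^*$ at $-\infty$. The data $\theta\bar u+(1-\theta)\bar v$, $0\le\theta\le1$, also satisfy \eqref{eq:data}. Let $u^\theta$ be the corresponding solutions.

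Apply Proposition \ref{prop:local}(i) successively on $[0,2],[1,3],\dots$ On each window, $u^\theta$ is a $C^1$ function of $\theta$ with values in $X^\infty$. The derivative $h^\theta=\partial_\theta u^\theta$ solves \eqref{eq:lin} with datum $\bar u-\bar v$. By \eqref{eq:key}, $\norm{h^\theta(t)}_1\le C\norm{\bar u-\bar v}_1$ for $t\le1$. Thus $h^\theta$ is a variation along $u^\theta$, and Proposition \ref{prop:linear} gives
\begin{equation}\label{eq:Lip1}
\norm{u^1(t)-u^0(t)}_1\le\int_0^1\norm{h^\theta(t)}_1\,d\theta\le L_2\norm{\bar u-\bar v}_1\qquad(t\ge0).
\end{equation}

\section{Propagation speed}\label{sec:speed}

\begin{lemma}\label{lem:speed}
There is $\beta>0$ with the following property. If $\bar u,\bar v$ satisfy \eqref{eq:data} and $TV(\bar u)+TV(\bar v)+2\norm{\bar u-\bar v}_\infty\le\de_0$, then for all $a<b$ and $t\ge0$,
\begin{equation}\label{eq:speed}
\int_a^b|u^\e(t)-v^\e(t)|\,dx\le L_2\int_{a-\beta t}^{b+\beta t}|\bar u-\bar v|\,dx+C\e.
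\end{equation}
\end{lemma}

\begin{proof}
We work in the variables of \eqref{eq:main}. Let $\bar w$ equal $\bar v$ on $J=[a-\beta t,b+\beta t]$ and $\bar u$ elsewhere. It satisfies \eqref{eq:data}, so by \eqref{eq:Lip1} its solution obeys $\norm{u(t)-w(t)}_1\le L_2\int_J|\bar u-\bar v|$.

The solutions $v$ and $w$ stay within distance $\de+\de_0<\de_1$ of $\bar u(-\infty)$. Iterating \eqref{eq:locLip} with the weight $\omega=e^{-\operatorname{dist}(x,[a,b])}$ gives, for a suitable constant $\beta$,
\[
\int_a^b|v(t)-w(t)|\,dx\le Ce^{\beta t}\int_{\R\setminus J}\omega\,|\bar v-\bar w|\,dx\le C.
\]
Returning to the original variables multiplies lengths by $\e/\kappa$ and $\beta$ by $\kappa$.
\end{proof}

\section{Vanishing viscosity limit}\label{sec:limit}

From now on $A$ is again the original matrix.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence, uniqueness and regularity were proved for \eqref{eq:main}. Rescaling \eqref{eq:TV1}, \eqref{eq:Lip1} and \eqref{eq:time1} gives \eqref{eq:TV}, \eqref{eq:Lip} and \eqref{eq:time}. By the theorems of Helly and Ascoli, every sequence $\e\to0$ has a subsequence along which $u^\e$ converges in $C([0,T];L^1_{loc})$ for all $T$. By \eqref{eq:TV}, $\norm{\e B(u^\e)u^\e_x}_1\le C\e$. If $A=Df$, we can therefore pass to the limit in $u^\e_t+f(u^\e)_x=(\e B(u^\e)u^\e_x)_x$. The limit is a weak solution of \eqref{eq:cl} with datum $\bar u$.
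\end{proof}

The remaining proof follows the standard scheme of \cite{Bressan,BB00,BB05}.

\begin{proof}[Proof of Theorem \ref{thm:semi}]
We use Theorem \ref{thm:main} and Lemma \ref{lem:speed} for a compact neighbourhood of $K$ in the interior of $K'$. We may assume $\beta\ge|\la_i|$. For a small $\de_2$, let $\mathcal E$ be the set of functions with variation at most $\de_2$ and values within distance $\de_2$ of $K$. It is compact in $L^1_{loc}$. If $w_m\to w$ in $\mathcal E$, then eventually $\norm{w_m-w}_\infty\le3\de_2$, so Lemma \ref{lem:speed} applies to $w_m$ and $w$. We take the new $\de_0$ much smaller than $\de_2$. The profiles to which the semigroup property is applied below have variation $O(\de_0)$ and lie within $O(\de_0)$ of $K$, so their trajectories stay in $\mathcal E$.

\emph{Step 1: limit semigroups.} Apply a diagonal argument on a countable dense subset of $\mathcal E$, and then \eqref{eq:speed}. Every sequence $\e\to0$ has a subsequence along which $u^\e(t)$ converges to a limit $S_t\bar u$ for all $\bar u\in\mathcal E$ and $t\ge0$. The limit satisfies \eqref{eq:TV}, $(\mathcal S2)$, and \eqref{eq:speed} without the term $C\e$. Estimate \eqref{eq:speed} also lets the semigroup identity pass to the limit.

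\emph{Step 2: Riemann data.} Suppose that $\bar u$ takes values in one line $u^*+\R r_i(u^*)$, where $u^*=\bar u(-\infty)$. The map $\Gamma$ preserves this property. Hence $u^\e=u^*+z^\e r_i(u^*)$, where
\[
z^\e_t+F_i(z^\e)_x=\e(\mu_iz^\e_x)_x
\]
and $F_i'$ is $\la_i$ along the line. The entropy inequalities pass to the limit by \eqref{eq:TV}. So $S_t\bar u$ is given by the entropy solution, which is unique by Kruzhkov's theorem \cite{Kruzhkov}.

For general Riemann data, let $\nu>0$ and
\[
U^\nu(t,x)=u_l+\sum_iz_i(t,x-i\nu)\,r_i(w_{i-1}).
\]
By \eqref{eq:gap}, its $n$ waves stay at mutual distance at least $\nu$. On each open interval of length $\nu$, $U^\nu(t)$ thus agrees with a solution of the previous kind. Finite propagation speed gives $S_\tau U^\nu(t)=U^\nu(t+\tau)$ for all $t\ge0$ and $\tau\le\nu/(4\beta)$. Hence $S_tU^\nu(0)=U^\nu(t)$ for all $t$. Letting $\nu\to0$ gives \eqref{eq:Riemann}. Property $(\mathcal S3)$ follows by finite propagation speed.

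\emph{Step 3: uniqueness.} Let $S'$ be another limit, possibly for another matrix $B$. For a datum $w$, put $A^*=A(w(-\infty))$. The viscous solution satisfies
\[
u^\e_t+A^*u^\e_x=(A^*-A(u^\e))u^\e_x+\e(B(u^\e)u^\e_x)_x.
\]
The first term on the right has $L^1$ norm at most $C\,TV(w)^2$, and the second tends to zero in distributions. So both $S_\tau w$ and $S'_\tau w$ are within $C\tau\,TV(w)^2$, in $L^1$, of the solution of $u_t+A^*u_x=0$ with datum $w$. Thus
\begin{equation}\label{eq:quad}
\norm{S_\tau w-S'_\tau w}_1\le C\tau\,TV(w)^2.
\end{equation}
Given $\nu>0$, choose finitely many points $x_m$ so that $w$ has variation at most $\nu$ on each complementary open interval. Within distance $\beta\tau$ of $x_m$, compare $w$ with the Riemann datum $w(x_m\pm)$. By Step 2 and \eqref{eq:speed}, this region contributes $o(\tau)$ to $\norm{S_\tau w-S'_\tau w}_1$. On the rest of each interval, we may replace $w$ by its constant extension from that interval and use \eqref{eq:quad}. These regions contribute at most $C\tau\nu\,TV(w)$ in total. As $\nu$ is arbitrary, $\norm{S_\tau w-S'_\tau w}_1=o(\tau)$.

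By $(\mathcal S2)$, the curve $t\mapsto S_{T-t}S'_t\bar u$ is therefore Lipschitz in $L^1$ with zero right derivative. It is constant, so $S_T\bar u=S'_T\bar u$. This proves $(\mathcal S4)$ and the independence of $B$.

Finally, let $\mathcal D$ be the $L^1_{loc}$ closure of the set of all $S_t\bar u$ with $t\ge0$ and $\bar u$ satisfying \eqref{eq:data}. Its elements have variation at most $L_1\de_0$ and lie within $L_1\de_0$ of $K$, so Steps 1--3 apply to them. It satisfies $(\mathcal S1)$, and it is invariant because $S_t$ is continuous on $\mathcal E$ by \eqref{eq:speed}.
\end{proof}

\end{document}
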